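\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\na}{\nabla_{\!\alpha}}

\begin{document}

\title{A short proof of the nonlinear instability of\\
Rayleigh stable Prandtl layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grenier and Nguyen showed that, in Sobolev regularity, Prandtl's expansion
fails up to terms of order $\nu^{1/4}$ in $L^\infty$, even near monotonic
shear flows that are stable when $\nu=0$. We give a short, self-contained
proof. The unstable solution is a convergent series of waves which all travel
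at the same speed. For such waves the linear theory, including the existence
of the growing mode, reduces to two coercive forms and to classical facts
about the Airy function. No Green function, semigroup estimate or spectral
assumption is needed. For stationary layers, where no additional force is
allowed, the same argument raises the size of the instability from
$\nu^{5/8}$ to $\nu^{1/4}$.
\end{abstract}


\section{Introduction}

We study the Navier-Stokes equations with small viscosity $\nu$ above a flat
wall,
\begin{equation}\label{NS}
\begin{gathered}
\partial_t u^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu+f^\nu,\\
\nabla\cdot u^\nu=0,\qquad u^\nu|_{y=0}=0,
\end{gathered}
\end{equation}
for $x\in\RR/2\pi\ZZ$ and $y>0$. According to Prandtl, $u^\nu$ should be an
Euler flow $u^0$, corrected in a layer of thickness $\sqrt\nu$:
\begin{equation}\label{Ansatz}
u^\nu(t,x,y)=u^0(t,x,y)+u_P\Bigl(t,x,\frac y{\sqrt\nu}\Bigr)
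+O(\sqrt\nu)_{L^\infty}.
\end{equation}

This is correct for analytic data \cite{SC}, for vorticity initially supported
away from the wall \cite{Mae}, and for Gevrey perturbations of suitable
concave shear flows \cite{GMM}. In Sobolev regularity it fails near profiles
that are unstable for the Euler equations \cite{Gr,GNinf}. Grenier and Nguyen
\cite{GN} proved that it also fails near monotonic profiles that are stable for
Euler. The cause is a Tollmien-Schlichting wave, a viscous instability which
grows like $\exp(Ct/\nu^{1/4})$.

Their proof has three inputs: the construction of this wave in \cite{GGN},
semigroup bounds deduced from the Green function of the Orr-Sommerfeld
equation \cite{GNgreen}, and the assumption that no mode has a growth rate of
larger order. Bian and Grenier \cite{BG} have since treated more general
layers, again with a small force and through the Green function. The wave
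itself is further studied in \cite{CWZ2}.

In this paper we prove both main theorems of \cite{GN} without these inputs.
The proof rests on three remarks.
\begin{itemize}
\item All the harmonics generated by a wave of complex speed $c_0$ travel at
the speed $\Re c_0$. If we sum them from $t=-\infty$, we never solve an
initial value problem. We only invert the Orr-Sommerfeld operator for $c$ on
the half line $c_0+i\RR_+$.
\item On this half line $|U-c|$ is comparable to $U+|c|$, so there is no
critical layer away from the wall. The Rayleigh and Airy operators are then
coercive, and the no-slip condition reduces to one scalar function. This
function gives both the growing mode and the resolvent bounds.
\item The slow diffusion of the profile can be approximated to any order by a
sum of real exponentials in time. These do not change the speed of the waves.
\end{itemize}

Several tools are borrowed. Series of exponentials go back to Lyapunov
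\cite{Ly}, and a convergent series is used in \cite{GNinf} for Euler unstable
profiles. The alternation of Rayleigh and Airy operators is due to \cite{GGN},
and was carried out with energy estimates in \cite{GMM}. We first solve with a
slip condition and then add a corrector, as in \cite{CWZ1}; see \cite{LYZ} for
the use of the slip problem in the construction of unstable modes. The unknown
$\phi/(U-c)$ is that of Howard's semicircle theorem \cite{Ho}. The limiting
dispersion relation is the classical one of the lower branch, or triple deck
\cite{DR,Sm}. A small force is used in \cite{BG} to start an instability at a
positive time.

Section \ref{sec-linear} contains the linear theory, with one estimate
postponed to the Appendix. The series is summed in Section \ref{sec-series},
and the main results are deduced in Section \ref{sec-nonlinear}.


\subsection{Boundary layer profiles}

We identify a profile $U_\bl(t,z)$ with the shear flow
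$U_\bl(t,y/\sqrt\nu)e_1$, where $e_1=(1,0)$. We call
$U\in C^\infty([0,\infty))$ \emph{admissible} if
$$
U(0)=0,\qquad U'(0)>0,\qquad U>0\ \text{ on }(0,\infty),
$$
and if, for some $U_+>0$, the function $U-U_+$ and its derivatives decay
exponentially. As in \cite{GN}, there are two kinds of layers.
\begin{itemize}
\item A \emph{time-dependent layer} solves
$\partial_tU_\bl=\partial_z^2U_\bl$ with $U_\bl(t,0)=0$. We only ask that its
initial value be continuous, nonnegative, zero at $z=0$, and exponentially
convergent to some $U_+>0$. The heat kernel formula shows that $U_\bl(t)$ is
admissible for each $t>0$, and that $t\mapsto U_\bl(t)-U_+$ is smooth from
$(0,\infty)$ to every $H^k$. This flow solves \eqref{NS} with $f^\nu=0$.
\item A \emph{stationary layer} is an admissible profile $U_\bl=U(z)$. It
solves \eqref{NS} with the force $f^P=-U''(y/\sqrt\nu)e_1$.
\end{itemize}
Up to a reflection in $x$, this covers the stable profiles of \cite{GN}, which
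are strictly monotonic and converge exponentially. In the stationary case we
read these two conditions as the proof in \cite{GN} requires: $U'(0)\ne0$, and
the derivatives converge too. We shall not use monotonicity, analyticity,
stability for Euler, or the spectral assumption.


\subsection{Main results}

Let $\omega^\nu$ and $\omega_\bl$ be the vorticities of $u^\nu$ and $U_\bl$.
The first result is Theorem 1.1 of \cite{GN}, for the larger class of layers
just described.

\begin{theorem}\label{theo-time}
Let $U_\bl$ be a time-dependent layer, and let $s,N,\epsilon>0$. For all small
$\nu$ there is a solution $u^\nu$ of \eqref{NS} on an interval $[0,T^\nu]$,
with a force $f^\nu$, such that
$$
\|u^\nu(0)-U_\bl(0)\|_{H^s}+\sup_{[0,T^\nu]}\|f^\nu\|_{H^s}\le\nu^N,
\qquad
\|(u^\nu-U_\bl)(T^\nu)\|_{L^\infty}\ge\nu^{\frac14+\epsilon}.
$$
Moreover $T^\nu\to0$ and
$\|(\omega^\nu-\omega_\bl)(T^\nu)\|_{L^\infty}\to\infty$ as $\nu\to0$.
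\end{theorem}

The second result improves Theorem 1.2 of \cite{GN}, where the two lower
bounds are $\nu^{5/8}$ and $1$.

\begin{theorem}\label{theo-stat}
Let $U_\bl$ be a stationary layer, and let $s,N>0$. For all small $\nu$ there
is a solution $u^\nu$ of \eqref{NS} with $f^\nu=f^P$ such that
$\|u^\nu(0)-U_\bl\|_{H^s}\le\nu^N$ and, at a time
$T^\nu\lesssim\nu^{1/4}|\log\nu|$,
$$
\|u^\nu(T^\nu)-U_\bl\|_{L^\infty}\gtrsim\nu^{1/4},\qquad
\|\omega^\nu(T^\nu)-\omega_\bl\|_{L^\infty}\gtrsim\nu^{-1/4}.
$$
\end{theorem}

We do not claim that $\nu^{1/4}$ is optimal. With an additional force, a
larger amplitude is stated in \cite[Theorem 1.1]{BG}, in rescaled variables.


\subsection{Scaling and norms}\label{sec-scaling}

Given an admissible $U$, we take $U_+$ as unit of velocity,
$L=\sqrt\nu\,U_+/U'(0)$ as unit of length and $L/U_+$ as unit of time. The new
variables are called $(t,x,z)$. In these units
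$$
U'(0)=U_+=1,
$$
and the viscosity is $\delta^4:=\nu/(U_+L)$, so that
$\delta\approx\nu^{1/8}$. The allowed wave numbers form the lattice $L\ZZ$,
with $L\approx\delta^4$. Throughout, $\delta$ is small, and the constants in
$\lesssim$, $\approx$ and $O(\cdot)$ do not depend on $\delta$ or on the mode
considered.

We write $\|\cdot\|$ for the norm of $L^2(\RR_+)$, a prime for $\partial_z$,
and $\na=(i\alpha,\partial_z)$, $\Delta_\alpha=\partial_z^2-\alpha^2$. The
$n$-th harmonic $v=(v_1,v_2)$ of a velocity field will be measured by
$$
[v]_n=(1+|n|)\|v\|+\delta^{1/2}\|v'\|+\delta^{-1}\|v_2\|_{L^\infty}.
$$


\section{Linear instability}\label{sec-linear}

For perturbations $e^{i\alpha x+\lambda t}v(z)$ of $U$, the linearized
equations are
\begin{equation}\label{res}
(\lambda+i\alpha U-\delta^4\Delta_\alpha)v+U'v_2e_1+\na p=F,\qquad
\na\cdot v=0,\qquad v\in H^1_0 .
\end{equation}
This section is devoted to the following result.

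\begin{theorem}\label{theo-linear}
There are $\alpha_0\in L\ZZ$ and $c_0\in\CC$, with
$\alpha_0\approx|c_0|\approx\Im c_0\approx\delta$, for which the following
holds. Set
$$
\sigma=\alpha_0\Im c_0\approx\delta^2,\qquad
\lambda_{n,r}=r\sigma-in\alpha_0\Re c_0 .
$$
\begin{itemize}
\item[(i)] For $(\alpha,\lambda)=(\alpha_0,\lambda_{1,1})$ and $F=0$,
\eqref{res} has a solution $v^*$ with $[v^*]_1\le1$ and
$|\int_0^1v_1^*\,dz|\gtrsim1$.
\item[(ii)] Let $n\in\ZZ$, and let $r>1$ be a real number with $r\ge|n|$. For
$(\alpha,\lambda)=(n\alpha_0,\lambda_{n,r})$ and $F\in L^2$, \eqref{res} has a
solution $R_{n,r}F$, linear in $F$, with
$$
[R_{n,r}F]_n\lesssim\frac{\delta^{-5/2}}{\min(1,r-1)}\,\|F\| .
$$
\end{itemize}
\end{theorem}


\subsection{The slip problem}

For $\alpha>0$, put $\lambda=-i\alpha c$, $v=(\phi',-i\alpha\phi)$, and
$$
W=U-c,\qquad h=|c|,\qquad\mu=\delta^4/\alpha,\qquad\ell=(\mu/h)^{1/2}.
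$$
Taking the curl, \eqref{res} is equivalent to the Orr-Sommerfeld equation
\begin{equation}\label{OS}
W\Delta_\alpha\phi-U''\phi+i\mu\Delta_\alpha^2\phi=\na\cdot G,
\qquad G=(i\alpha)^{-1}(-F_2,F_1),
\end{equation}
with $\phi(0)=\phi'(0)=0$. We only consider it in the range
\begin{equation}\label{range}
\alpha\ge\theta\delta,\qquad\Im c\ge\theta\delta,\qquad
|\Re c|\le\delta/\theta,\qquad\alpha\Im c\le2\|U'\|_{L^\infty}.
\end{equation}
Constants may depend on $\theta>0$, which is fixed in Section
\ref{sec-spectral}. Since $U\approx\min(z,1)$, in this range
\begin{equation}\label{sizes}
\Im c\approx h,\quad|W|\approx U+h\approx\min(z,1)+h,\quad
\ell\lesssim\delta\lesssim h\lesssim\alpha^{-1}.
\end{equation}

For $\psi\in H^1_0$, let $E(\psi)=\|W\na\psi\|$. The Cauchy-Schwarz inequality
gives
\begin{equation}\label{point}
|\psi(z)|\lesssim\Bigl(\frac{1+z}h\Bigr)^{1/2}E(\psi),\qquad
|\psi(z)-\psi(1)|\lesssim(z^{-1/2}+z^{1/2})E(\psi).
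\end{equation}
Moreover,
\begin{equation}\label{basic}
\delta^{1/2}\bigl(\|U'\psi\|+\|U''\psi\|\bigr)+\delta\|\na(U''\psi)\|
+\alpha^{1/2}\|W\psi\|_{L^\infty}\lesssim E(\psi).
\end{equation}
For the last term, use $|\psi(z)|^2\le2\int_z^\infty|\psi\psi'|$ and the fact
that $|W|$ is comparable to a nondecreasing function. The other terms are
bounded by \eqref{point} and $|W|\gtrsim h\gtrsim\delta$.

If $\phi=W\psi$, the Rayleigh operator $W\Delta_\alpha\phi-U''\phi$ equals
$\na\cdot(W^2\na\psi)$. In the Appendix we prove its coercivity, which gives
the next lemma.

\begin{lemma}\label{lem-Ray}
Assume \eqref{range}. For $H\in L^2$, the equation
$\na\cdot(W^2\na\psi)=\na\cdot H$ has a unique solution $\psi\in H^1_0$, and
$E(\psi)\lesssim h^{-1}\|H\|$.
\end{lemma}

With $\zeta=\Delta_\alpha\phi-U''\psi$, equation \eqref{OS} becomes
\begin{align}
\na\cdot(W^2\na\psi)&=W\zeta,&\psi(0)&=0,\label{S1}\\
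W\zeta+i\mu\Delta_\alpha\zeta&=\na\cdot\bigl(G-i\mu\na(U''\psi)\bigr),
&\zeta(0)&=b.\label{S2}
\end{align}
Here we have dropped the condition $\phi'(0)=0$, and prescribed instead the
vorticity $b$ at the wall.

\begin{lemma}\label{lem-slip}
Assume \eqref{range}. For $G\in L^2$ and $b\in\CC$, the system
\eqref{S1}--\eqref{S2} has a unique solution in $H^1_0\times H^1$. It is
holomorphic in $c$, and
\begin{gather}
\cN:=E(\psi)+\ell\|\zeta\|+\ell^2\|\na\zeta\|
\lesssim h^{-1}\|G\|+\ell^{3/2}|b|,\label{N1}\\
\ell^{1/2}|\phi'(0)|+\delta^{1/2}\|v\|+\ell\|v'\|
+\alpha^{-1/2}\|v_2\|_{L^\infty}\lesssim\cN .\label{N2}
\end{gather}
\end{lemma}

\begin{proof}
We first omit the term containing $U''$. The form associated with \eqref{S2},
$$
a(\zeta,\chi)=\int_0^\infty
\bigl(W\zeta\bar\chi-i\mu\na\zeta\cdot\overline{\na\chi}\bigr)\,dz,
$$
is coercive, since $\mu=h\ell^2$ and $\Im c\approx h$:
\begin{equation}\label{coer}
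-\Im a(\zeta,\zeta)\approx h\bigl(\|\zeta\|^2+\ell^2\|\na\zeta\|^2\bigr).
\end{equation}
By \eqref{sizes},
$|a(e^{-z/\ell},\chi)|\lesssim h\ell^{1/2}(\|\chi\|+\ell\|\na\chi\|)$. The
Lax-Milgram lemma, applied to $\zeta-be^{-z/\ell}\in H^1_0$, thus gives
$\zeta$ and its bound in \eqref{N1}. As $W\zeta=\na\cdot(G-i\mu\na\zeta)$,
Lemma \ref{lem-Ray} then gives $\psi$ and its bound. By \eqref{basic}, the
omitted term satisfies
$$
h^{-1}\mu\|\na(U''\psi)\|\lesssim\ell^2\delta^{-1}E(\psi)\lesssim\delta E(\psi).
$$
It is therefore restored by a Neumann series. The terms of this series are
holomorphic in $c$, and so is its sum.

We turn to \eqref{N2}. Let $q=W^2\psi'$, so that $q(0)=-c\phi'(0)$ and
$q'=W\zeta+\alpha^2W^2\psi$. On $(0,\ell)$ we have $|W|\approx h$. Since
$\alpha\ell\lesssim1$,
$$
\ell^{1/2}|q(0)|\le\|q\|_{L^2(0,\ell)}+\ell\|q'\|_{L^2(0,\ell)}\lesssim h\cN .
$$
The other three bounds follow from \eqref{basic}, because
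$\|v\|\le E(\psi)+\|U'\psi\|$, $v_2=-i\alpha W\psi$, and
$\|v'\|\le\|\Delta_\alpha\phi\|=\|\zeta+U''\psi\|$.
\end{proof}


\subsection{The boundary corrector}

We call \emph{corrector} the solution with $G=0$ and $b=1$. It satisfies
$\cN\lesssim\ell^{3/2}$. Let
$$
D(\alpha,c)=\phi'(0)
$$
be its slip velocity. If $D=0$, the corrector is a growing mode. If $D\ne0$,
it can be used to restore the no-slip condition.

To describe the limit of $D$, let $A>0$ and $\Im C>0$, and set
$$
\gamma=e^{i\pi/6}A^{1/3},\qquad\xi=-\gamma C,\qquad
\zeta_*(Z)=\frac{\Ai(\xi+\gamma Z)}{\Ai(\xi)} .
$$
We have $-5\pi/6<\arg\xi<\pi/6$, whereas the zeros of $\Ai$ and $\Ai'$ are
real and negative \cite[Chapter 11]{Ol}. Hence $\Ai(\xi)\ne0$ and
$\Ai'(\xi)\ne0$. In the direction $e^{i\pi/6}$, $\Ai$ decays faster than
exponentially and any independent solution of Airy's equation grows. Thus
$\zeta_*$ is the only solution in $H^1(\RR_+)$ of
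\begin{equation}\label{Airy}
(Z-C)\zeta_*+iA^{-1}\zeta_*''=0,\qquad\zeta_*(0)=1 .
\end{equation}
We define
\begin{equation}\label{D0}
D_0(A,C)=\frac1{C-A}
\Bigl(iA^{-1}\zeta_*'(0)+A\int_0^\infty\zeta_*\,dZ\Bigr).
\end{equation}

\begin{lemma}\label{lem-D}
Assume \eqref{range}, and let $(\psi,\zeta)$ be the corrector.
\begin{itemize}
\item[(a)] If $(h/\ell)^2=\alpha h^3/\delta^4$ exceeds a large constant, then
$|D|\gtrsim\ell$.
\item[(b)] If $\delta\to0$ and $(\alpha/\delta,c/\delta)\to(A,C)$, then
$$
D/\delta\to D_0(A,C),\qquad
\psi(1)/\delta\to D_0(A,C)+\int_0^\infty\zeta_*\,dZ .
$$
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{S2} and \eqref{basic},
\begin{equation}\label{small}
|a(\zeta,\chi)|\lesssim\delta h\ell^{3/2}\|\na\chi\|
\qquad\text{for }\chi\in H^1_0 .
\end{equation}
Let $\chi_1,\chi_2\in H^1$ satisfy $\chi_j(0)=1$ and
$\|\na\chi_j\|\lesssim\ell^{-1/2}$. We multiply \eqref{S1} by $\bar\chi_2$ and
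integrate by parts. The boundary term is $-q(0)=cD$. Using \eqref{small} with
$\chi=\chi_1-\chi_2$, we get
\begin{equation}\label{identity}
cD=a(\zeta,\chi_1)
+\int_0^\infty(W^2\na\psi+i\mu\na\zeta)\cdot\overline{\na\chi_2}\,dz
+O(\delta h\ell).
\end{equation}

(a) Take $\chi_1=\zeta$ and $\chi_2=e^{-z/h}$. By \eqref{coer} and
$1=|\zeta(0)|^2\le2\|\zeta\|\|\zeta'\|$, we have
$|a(\zeta,\zeta)|\gtrsim h\ell$. The integral is bounded by a multiple of
$\cN\|W\na\chi_2\|\lesssim\ell^{3/2}h^{1/2}=h\ell\,(\ell/h)^{1/2}$. This proves
(a).

(b) Now $\alpha\approx h\approx\ell\approx\delta$ and
$\cN\lesssim\delta^{3/2}$. By \eqref{N2} and \eqref{point}, $D=O(\delta)$ and
$\psi=O(\delta)$ on $[0,1]$. Also, $Z\mapsto\zeta(\delta Z)$ is bounded in
$H^1$. Along a subsequence, $D/\delta\to d$, $\psi(1)/\delta\to m$, and
$\zeta(\delta Z)$ converges weakly in $H^1$ and locally uniformly. By
\eqref{small} its limit solves \eqref{Airy}, hence is $\zeta_*$. It remains to
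identify $d$ and $m$.

On $[0,1]$ we have $\phi''=\zeta+(U''+\alpha^2W)\psi=\zeta+O(\delta)$.
Integrating twice gives, for fixed $Z$,
$$
\frac{\psi(\delta Z)}\delta\to
\frac1{Z-C}\Bigl(Zd+\int_0^Z(Z-Y)\zeta_*(Y)\,dY\Bigr).
$$
By the second bound in \eqref{point}, this limit is $m+O(Z^{-1/2})$. Letting
$Z\to\infty$, we find
\begin{equation}\label{match1}
m=d+\int_0^\infty\zeta_*\,dZ .
\end{equation}

Next, in \eqref{identity} take $\chi_2=e^{-\alpha z}$ and
$\chi_1=\chi(z/\delta)$, where $\chi$ is a fixed smooth cutoff with
$\chi(0)=1$. By \eqref{Airy} and an integration by parts,
$\delta^{-2}a(\zeta,\chi_1)\to iA^{-1}\zeta_*'(0)$. The part of the integral
containing $\mu$ is $O(\delta^3)$. The other part equals
$$
-\alpha\int_0^\infty W^2(\psi e^{-\alpha z})'\,dz
=\alpha\int_0^\infty2WU'\psi e^{-\alpha z}\,dz
=\alpha\psi(1)+O(\delta^{5/2}),
$$
by \eqref{point} and $\int_0^\infty2WU'e^{-\alpha z}dz=1+O(\delta)$. Hence
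$Cd=iA^{-1}\zeta_*'(0)+Am$. With \eqref{match1}, this gives $d=D_0(A,C)$. The
limits do not depend on the subsequence, and (b) follows.
\end{proof}

Since (b) holds along arbitrary sequences, the convergence is locally uniform
in $(A,C)$.


\subsection{Spectral instability}\label{sec-spectral}

\begin{lemma}\label{lem-zero}
The zeros of $D_0(A,\cdot)$ in $\{\Im C>0\}$ are simple, and
$\int_0^\infty\zeta_*\,dZ\ne0$ at each of them. For large $A$ there is at
least one such zero.
\end{lemma}

\begin{proof}
Let $I(\xi)=\int_\xi^{+\infty}\Ai$, so that
$\int_0^\infty\zeta_*\,dZ=I(\xi)/(\gamma\Ai(\xi))$. As $\gamma^3=iA$,
$$
D_0(A,C)=\frac{i\gamma}{A(C-A)\Ai(\xi)}\,
\bigl[\Ai'(\xi)-A\gamma I(\xi)\bigr].
$$
The $\xi$-derivative of the bracket is $\gamma(A-C)\Ai(\xi)\ne0$. At a zero,
$A\gamma I(\xi)=\Ai'(\xi)\ne0$. This proves the first two claims.

For the last one we use the classical expansions \cite[Appendix]{DR}, valid as
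$\xi\to\infty$ in closed subsectors of $|\arg\xi|<\pi$:
\begin{align*}
2\sqrt\pi\,e^{\frac23\xi^{3/2}}\Ai'(\xi)
&=-\xi^{1/4}\bigl(1+\tfrac7{48}\xi^{-3/2}+O(|\xi|^{-3})\bigr),\\
2\sqrt\pi\,e^{\frac23\xi^{3/2}}I(\xi)
&=\xi^{-3/4}\bigl(1-\tfrac{41}{48}\xi^{-3/2}+O(|\xi|^{-3})\bigr).
\end{align*}
They give $\Ai'/I=-\xi-\xi^{-1/2}+O(|\xi|^{-2})$. The disc
$|C-A-e^{i\pi/4}/A|\le1/(2A)$ lies in the upper half plane. On it,
$|\xi|\approx A^{4/3}$ and $\arg\xi\to-5\pi/6$ as $A\to\infty$, so that
$$
\frac{\Ai'(\xi)}{\gamma I(\xi)}-A=C-A-\frac{e^{i\pi/4}}A+O(A^{-3}).
$$
Rouch\'e's theorem gives a zero in the disc.
\end{proof}

We now select a wave whose harmonics are not resonant. Fix a zero $(A_1,C_1)$
of $D_0$, and then $\theta<\min(A_1,\Im C_1)$ with $|\Re C_1|<1/\theta$.
Consider the zeros $(A,C)$ of $D_0$ such that
$$
A\ge A_1,\qquad C\in C_1+i[0,\infty).
$$
By Lemma \ref{lem-D} (a) and (b), $A|C|^3$ is bounded on this set, which is
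therefore compact. Let $(A_0,C_0)$ maximize $A\Im C$ on it. Then
\begin{equation}\label{nonres}
D_0\Bigl(nA_0,\Re C_0+i\frac rn\Im C_0\Bigr)\ne0
\qquad\text{for }r\ge n\ge1,\ r>1 .
\end{equation}
Since $L\approx\delta^4$, we can choose $\alpha_0\in L\ZZ$ with
$\alpha_0/\delta\to A_0$. By Lemma \ref{lem-D} (b) and Hurwitz's theorem,
$D(\alpha_0,\cdot)$ has a zero $c_0$ with $c_0/\delta\to C_0$.

\begin{proof}[Proof of Theorem \ref{theo-linear} (i)]
At $(\alpha_0,c_0)$, the velocity $v$ of the corrector solves \eqref{res} with
$F=0$. By \eqref{N2}, $[v]_1\lesssim\delta$. By Lemmas \ref{lem-D} (b) and
\ref{lem-zero}, $|\int_0^1v_1\,dz|=|W(1)\psi(1)|\gtrsim\delta$. We take
$v^*=v/[v]_1$.
\end{proof}


\subsection{Linear estimates}

\begin{proof}[Proof of Theorem \ref{theo-linear} (ii)]
We may assume $n\ge0$, and define $R_{-n,r}$ by complex conjugation.

Suppose first that $r\sigma\ge2\|U'\|_{L^\infty}$, or that $n=0$, in which
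case $v_2=0$. On divergence free fields in $H^1_0$, the real part of the form
associated with \eqref{res} is then at least
$\frac12r\sigma\|v\|^2+\delta^4\|v'\|^2$. The Lax-Milgram lemma gives a
solution with
$$
r\|v\|\lesssim\delta^{-2}\|F\|,\qquad\|v'\|\lesssim\delta^{-3}\|F\| .
$$
As $\|v_2\|_{L^\infty}^2\le2\|v_2\|\|v_2'\|\le2n\alpha_0\|v\|^2$, the claim
follows.

In the remaining case, $\alpha=n\alpha_0$ and $c=\Re c_0+i(r/n)\Im c_0$
satisfy \eqref{range}. We claim that
\begin{equation}\label{lowerD}
|D(\alpha,c)|\gtrsim\ell\min(1,r-1).
\end{equation}
For large $r$ this is Lemma \ref{lem-D} (a), because
$\alpha h^3/\delta^4\gtrsim r^3/n^2\ge r$. For bounded $r$ there are finitely
many $n$, and $\ell\approx\delta$. If $r$ stays away from $1$, we use Lemma
\ref{lem-D} (b) and \eqref{nonres}. If $r$ is close to $1$, then $n=1$. By the
maximum principle, $D(\alpha_0,\delta C)/(\delta C-c_0)$ converges uniformly
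near $C_0$ to $D_0(A_0,C)/(C-C_0)$. This limit does not vanish there, since
the zero is simple. Hence $|D|\gtrsim|c-c_0|\approx(r-1)\delta$, and
\eqref{lowerD} is proved.

Let $\phi_G$ be given by Lemma \ref{lem-slip} with $b=0$. The solution with
$b=-\phi_G'(0)/D$ satisfies the no-slip condition. Since
$\|G\|=\|F\|/\alpha$, the bounds \eqref{N1}, \eqref{N2} and \eqref{lowerD} give
for this solution
$$
\delta^{1/2}\|v\|+\ell\|v'\|+\alpha^{-1/2}\|v_2\|_{L^\infty}
\lesssim\frac{\|F\|}{\alpha h\min(1,r-1)} .
$$
We conclude by noting that $\alpha h\gtrsim r\delta^2$, that
$\ell\alpha h=\delta^2(\alpha h)^{1/2}\gtrsim\delta^3$, and that
$\alpha^{1/2}h\gtrsim\delta^{3/2}$.
\end{proof}


\section{Growing solutions}\label{sec-series}

We treat both kinds of layers at once. Let $\kappa\approx\delta^{1/8}$ be the
inverse of an integer, let $J\ge0$ be fixed, and consider a real profile
\begin{equation}\label{Utilde}
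\widetilde U(t,z)=U(z)+\sum_{j=1}^Je^{j\kappa\sigma t}V_j(z),
\qquad\|V_j\|_{H^k}\lesssim\delta^2/\kappa\quad\text{for each }k,
\end{equation}
with $V_j(0)=0$. The field $\widetilde Ue_1+v$ solves the rescaled
Navier-Stokes equations, with force
$(\partial_t-\delta^4\partial_z^2)\widetilde Ue_1$, provided
\begin{equation}\label{pert}
\begin{gathered}
(\partial_t+\widetilde U\partial_x-\delta^4\Delta)v+\widetilde U'v_2e_1
+v\cdot\nabla v+\nabla p=0,\\
\nabla\cdot v=0,\qquad v|_{z=0}=0 .
\end{gathered}
\end{equation}

\begin{theorem}\label{theo-series}
For small $\delta$, \eqref{pert} has a smooth real solution on
$-\infty<t\le0$, of period $2\pi/\alpha_0$ in $x$, such that
\begin{equation}\label{lower}
\|v(0)\|_{L^\infty}\gtrsim\delta^2,\qquad
\|\mathrm{curl}\,v(0)\|_{L^\infty}\gtrsim\delta^2 .
\end{equation}
In addition, for each $k$ there is $K$ such that
\begin{equation}\label{decay}
\|v(t)\|_{H^k}\lesssim\delta^{-K}e^{\sigma t}\qquad\text{for }t\le0 .
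\end{equation}
\end{theorem}


\subsection{Formal construction}

We look for $v$ in the form
$$
v=\sum_{(n,r)\in\Lambda}e^{in\alpha_0x+\lambda_{n,r}t}\,v_{n,r}(z),\qquad
\Lambda=\bigl\{(n,r)\in\ZZ\times\kappa\ZZ:\ r\ge\max(1,|n|)\bigr\},
$$
where $v_{n,r}\in H^1_0$, $\nabla_{n\alpha_0}\cdot v_{n,r}=0$ and
$v_{-n,r}=\overline{v_{n,r}}$. Let
$v_\lin=2\Re(e^{i\alpha_0x+\lambda_{1,1}t}v^*)$ and
$$
Sv=(\widetilde U-U)\partial_xv+(\widetilde U-U)'v_2e_1 .
$$
The exponent $\lambda_{n,r}$ is additive in $(n,r)$. Hence $Sv$ and
$v\cdot\nabla v$ are again series indexed by $\Lambda$, with $r\ge1+\kappa$ in
the first and $r\ge2$ in the second. Let $R$ act on such series by applying
$R_{n,r}$ to each coefficient. It suffices to solve
\begin{equation}\label{fixed}
v=\eta\delta^2v_\lin-R(Sv+v\cdot\nabla v),
\end{equation}
where $\eta>0$ is a small constant.


\subsection{Estimates}

Let $X$ be the real Banach space of these series, with the norm
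$\|v\|_X=\sum_\Lambda2^r[v_{n,r}]_n$.

\begin{lemma}\label{lem-bilinear}
For $v,w\in X$,
$$
\|R(v\cdot\nabla w)\|_X\lesssim\delta^{-2}\|v\|_X\|w\|_X,\qquad
\|RSv\|_X\lesssim\delta^{1/4}\|v\|_X .
$$
\end{lemma}

\begin{proof}
The weight $2^r$ is multiplicative, so it is enough to consider single
coefficients $v$ and $w$, with wave numbers $n\alpha_0$ and $m\alpha_0$. We
have $\|v_1\|_{L^\infty}^2\le2\|v\|\|v'\|\lesssim\delta^{-1/2}[v]_n^2$.
Therefore
$$
\|im\alpha_0v_1w+v_2w'\|
\lesssim(\delta\cdot\delta^{-1/4}+\delta\cdot\delta^{-1/2})[v]_n[w]_m
\lesssim\delta^{1/2}[v]_n[w]_m .
$$
On this term $R$ costs a factor $\delta^{-5/2}$, by Theorem \ref{theo-linear}.
Likewise,
$$
\|in\alpha_0V_jv+V_j'v_2e_1\|\lesssim\delta\|V_j\|_{H^1}[v]_n
\lesssim\delta^3\kappa^{-1}[v]_n .
$$
Here $R$ costs $\delta^{-5/2}\kappa^{-1}$, and
$\delta^{1/2}\kappa^{-2}\approx\delta^{1/4}$.
\end{proof}


\subsection{Proof of Theorem \ref{theo-series}}

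We have $\|v_\lin\|_X\le4$. By Lemma \ref{lem-bilinear}, for small $\eta$ and
$\delta$, the right side of \eqref{fixed} is a contraction of the ball
$\|v\|_X\le5\eta\delta^2$. Its fixed point satisfies
$$
\|v-\eta\delta^2v_\lin\|_X\lesssim(\eta+\delta^{1/4})\,\eta\delta^2 .
$$

Let $\hat v=\sum_rv_{1,r}$ be the Fourier coefficient of $v(0)$ at the wave
number $\alpha_0$, and let $\hat\omega=\hat v_1'-i\alpha_0\hat v_2$. By Theorem
\ref{theo-linear} (i), we can fix $\eta$ so small that
$|\int_0^1\hat v_1\,dz|\gtrsim\delta^2$. The stream function
$\hat\phi=\int_0^z\hat v_1$ solves $\Delta_{\alpha_0}\hat\phi=\hat\omega$ with
$\hat\phi(0)=\hat\phi'(0)=0$, so that
$$
\int_0^1\hat v_1\,dz
=\int_0^1\frac{\sinh(\alpha_0(1-z))}{\alpha_0}\,\hat\omega\,dz .
$$
This gives both bounds in \eqref{lower}.

It remains to prove regularity. Say that a family $(f_{n,r})$ is of class $k$
if, for every $m$, the sum $\sum_\Lambda r^m\|f_{n,r}\|_{H^k}$ is bounded by a
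power of $1/\delta$. Thanks to the weight $2^r$, $v$ is of class $1$. Suppose
that $v$ is of class $k\ge1$. We have $|n\alpha_0|+|\lambda_{n,r}|\lesssim r$,
and multiplication maps $H^k\times H^{k-1}$ to $H^{k-1}$ on $\RR_+$. Hence the
vorticity $\omega$ and
$$
g=(\partial_t+U\partial_x)v+U'v_2e_1+Sv+v\cdot\nabla v
$$
are of class $k-1$. Each coefficient satisfies, with $\alpha=n\alpha_0$,
$$
\omega''=\alpha^2\omega+\delta^{-4}(g_1'-i\alpha g_2),\qquad
v_1'=\omega+i\alpha v_2,\qquad v_2'=-i\alpha v_1 .
$$
On $\RR_+$, an equation $f''=f_0+f_1'$ implies
$\|f\|_{H^k}\lesssim\|(f,f_0,f_1)\|_{H^{k-1}}$. Thus $\omega$ is of class $k$,
and $v$ is of class $k+1$.

By induction, the series converges with all its derivatives for $t\le0$, and
its sum solves \eqref{pert}. Since $|e^{\lambda_{n,r}t}|\le e^{\sigma t}$ for
$t\le0$, and the rescaled torus has length $O(\delta^{-4})$, we obtain
\eqref{decay}. \qed


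\section{Nonlinear instability}\label{sec-nonlinear}

We may assume that $s\ge2$ is an integer. The scaling of Section
\ref{sec-scaling} changes $H^s$ norms by at most a fixed power of $\delta$. It
is therefore enough to make the rescaled initial perturbation, and the
rescaled additional force, $O(\delta^M)$ in $H^s$ for a given large integer
$M$. With $K$ as in \eqref{decay} for $k=s+1$, we set
$$
T=(K+M)\sigma^{-1}|\log\delta| .
$$
Then
\begin{equation}\label{start}
\|v(t)\|_{H^{s+1}}\lesssim\delta^M\qquad\text{for }t\le-T+1 .
\end{equation}
In the original variables, $T$ is a time of order $\nu^{1/4}|\log\nu|$. The
lower bounds \eqref{lower} become $\nu^{1/4}$ for the velocity and
$\delta^2/L\approx\nu^{-1/4}$ for the vorticity.

\begin{proof}[Proof of Theorem \ref{theo-stat}]
Apply Theorem \ref{theo-series} with $J=0$, and take $-T$ as the initial time.
In the original variables, $Ue_1+v$ solves \eqref{NS} with the force $f^P$.
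The bounds are \eqref{start} and \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-time}]
We first produce the instability at a fixed time $t_0>0$. We rescale with
respect to the admissible profile $U=U_\bl(t_0)$, and move $t_0$ to the
origin. The layer becomes $\cU(\delta^4t,z)$, where $\cU$ solves the heat
equation, does not depend on $\nu$, and satisfies $\cU(0)=U$. The map
$\tau\mapsto\cU(\tau)-U$ is smooth near $0$, with values in every $H^k$.

Let $\beta=e^{\kappa\sigma t}$ and
$\rho=\delta^4/(\kappa\sigma)\approx\delta^2/\kappa$, so that
$\delta^4t=\rho\log\beta$. On $[1/2,1]$, the function
$$
\beta\mapsto\beta^{-1}\bigl(\cU(\rho\log\beta)-U\bigr)
$$
and each of its derivatives are $O(\rho)$ in every $H^k$. Let $P$ be its
Taylor polynomial of degree $J-1$ at $\beta=1$, with $J=8M+2$. Then
$\widetilde U=U+\beta P(\beta)$ has the form \eqref{Utilde}. Let $v$ be given
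by Theorem \ref{theo-series}.

On $[-T,0]$ we have
$1-\beta\le\kappa\sigma T\lesssim\delta^{1/8}|\log\delta|$. By Taylor's
formula, the error $w_0=(\widetilde U-\cU(\delta^4t))e_1$ satisfies there
$$
\|w_0\|_{H^{s+2}(\RR_+)}+\|\partial_tw_0\|_{H^s(\RR_+)}
\lesssim(1-\beta)^{J-1}\rho\lesssim\delta^{M+2}|\log\delta|^{J-1}.
$$
Integration in $x$ costs a factor $O(\delta^{-2})$. As $M$ is arbitrary, the
logarithm is harmless, and we write $M$ for $M-1$ from now on. Thus, with
$w=w_0+v$, the field $\cU(\delta^4t)e_1+w$ solves the Navier-Stokes equations
on $[-T,0]$, with a force $f_0=(\partial_t-\delta^4\partial_z^2)w_0$ which is
$O(\delta^M)$ in $H^s$.

Let $\chi(t)$ be a translate of a fixed smooth function, equal to $0$ for
$t\le-T$ and to $1$ for $t\ge-T+1$. The field $u=\cU(\delta^4t)e_1+\chi w$ is
divergence free and vanishes at the wall. It solves the Navier-Stokes equations
with the force
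$$
f=\chi f_0+(\partial_t\chi)w+(\chi^2-\chi)\,w\cdot\nabla w .
$$
The last two terms are supported in $[-T,-T+1]$. By \eqref{start},
$\|f\|_{H^s}\lesssim\delta^M$. Moreover $w_0(0)=0$, so that
$u(0)-Ue_1=v(0)$.

We return to the original variables. For small $\nu$ the perturbation starts
at a positive time $t_0-O(\nu^{1/4}|\log\nu|)$. We have therefore built a
solution on $[0,t_0]$ with $u^\nu(0)=U_\bl(0)$, $\|f^\nu\|_{H^s}\le\nu^N$, and
$$
\|(u^\nu-U_\bl)(t_0)\|_{L^\infty}\gtrsim\nu^{1/4},\qquad
\|(\omega^\nu-\omega_\bl)(t_0)\|_{L^\infty}\gtrsim\nu^{-1/4},
$$
with constants depending on $t_0$.

Finally, take $t_0=1/j$. There is $\nu_j>0$ such that, for $\nu\le\nu_j$, the
construction applies and these two norms are at least $\nu^{1/4+\epsilon}$ and
$\nu^{-1/8}$. We may assume that $\nu_j$ decreases strictly to $0$. Setting
$T^\nu=1/j$ for $\nu_{j+1}<\nu\le\nu_j$ completes the proof.
\end{proof}


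\appendix

\section{Elliptic estimate for the Rayleigh operator}

We prove Lemma \ref{lem-Ray}. Recall that the Lax-Milgram lemma applies to any
bounded sesquilinear form $B$ for which $|B(\phi,\phi)|$ controls the square
of the norm. Let $h_0>0$ be a small constant.

\medskip
\noindent\emph{The case $h\le h_0$.} Put $\phi=W\psi$ and divide the equation
by $W$. Its weak form is
$$
B(\phi,\chi):=\int_0^\infty
\Bigl(\na\phi\cdot\overline{\na\chi}+\frac{U''}W\phi\bar\chi\Bigr)dz
=\int_0^\infty H\cdot\overline{\na(\chi/\overline W)}\,dz,
\qquad\chi\in H^1_0 .
$$
The right side is $O(h^{-1}\|H\|E(\chi/\overline W))$. Let $g=\phi/(U+h)$ and
$Q=\|(U+h)\na g\|^2$. We first check that
\begin{equation}\label{equiv}
E(\phi/W)\approx E(\phi/\overline W)\approx E(g)\approx Q^{1/2}.
\end{equation}
The ratio $m$ of any two of $W$, $\overline W$, $U+h$ satisfies $|m|\approx1$
and $|Wm'|\lesssim h|U'|/|W|$. By \eqref{point}, for $f\in H^1_0$,
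$$
\|Wm'f\|^2\lesssim hE(f)^2\int_0^\infty\frac{(1+z)|U'|^2}{|W|^2}\,dz
\lesssim E(f)^2 .
$$
Thus $E(mf)\lesssim E(f)$, which gives \eqref{equiv}.

It now suffices to show that $|B(\phi,\phi)|\gtrsim Q$. An integration by
parts gives
$$
B(\phi,\phi)=Q+(c+h)\int_0^\infty U''\,\frac{U+h}W\,|g|^2\,dz .
$$
By \eqref{point},
$\bigl||g(z)|^2-|g(1)|^2\bigr|\lesssim h^{-1/2}(z^{-1/2}+z)Q$ and
$h|g(1)|^2\lesssim Q$. Also,
$$
\int_0^\infty U''\,\frac{U+h}W\,dz
=-1+(c+h)\int_0^\infty\frac{U''}W\,dz=-1+O(h|\log h|).
$$
Therefore
$$
B(\phi,\phi)=Q-(c+h)|g(1)|^2+O(h^{1/2}Q).
$$
The distance from $Q$ to the line $(c+h)\RR$ is $Q\,\Im c/|c+h|\gtrsim Q$.
This proves the claim if $h_0$ is small enough.

\medskip
\noindent\emph{The case $h\ge h_0$.} We use directly the form
$\int W^2\na\psi\cdot\overline{\na\chi}$. Let $c_i=\Im c$ and
$\varpi=-1+i(\sup U)/c_i$, so that $|\varpi|\lesssim1$. As $U\ge0$,
$$
\Re\bigl[\varpi(U-ic_i)^2\bigr]=c_i^2-U^2+2U\sup U\ge c_i^2+U^2\gtrsim|W|^2 .
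$$
Since $\Re c=O(\delta)$ and $|W|\gtrsim h_0$, we have
$W^2=(U-ic_i)^2+O(\delta|W|^2)$. For small $\delta$ it follows that
$|\int W^2|\na\psi|^2|\gtrsim E(\psi)^2$. The source term satisfies
$|\int H\cdot\overline{\na\chi}|\lesssim h^{-1}\|H\|E(\chi)$, and the lemma is
proved. \qed


\begin{thebibliography}{99}

\bibitem{BG} D. Bian and E. Grenier, Instability of shear layers and Prandtl's
boundary layers. arXiv:2401.15679.

\bibitem{CWZ1} Q. Chen, D. Wu and Z. Zhang, On the $L^\infty$ stability of
Prandtl expansions in Gevrey class. arXiv:2004.09755.

\bibitem{CWZ2} Q. Chen, D. Wu and Z. Zhang, Tollmien-Schlichting waves near
neutral stable curve. arXiv:2502.02258.

\bibitem{DR} P. G. Drazin and W. H. Reid, \emph{Hydrodynamic stability}, 2nd
ed. Cambridge University Press, 2004.

\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa and N. Masmoudi, Gevrey stability
of Prandtl expansions for 2D Navier-Stokes. arXiv:1607.06434.

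\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl
equations. \emph{Comm. Pure Appl. Math.} 53 (2000), 1067--1091.

\bibitem{GGN} E. Grenier, Y. Guo and T. T. Nguyen, Spectral instability of
characteristic boundary layer flows. \emph{Duke Math. J.} 165 (2016),
3085--3146.

\bibitem{GN} E. Grenier and T. T. Nguyen, On nonlinear instability of
Prandtl's boundary layers: the case of Rayleigh's stable shear flows.
\emph{J. Math. Pures Appl.} 184 (2024), 71--90. arXiv:1706.01282.

\bibitem{GNinf} E. Grenier and T. T. Nguyen, $L^\infty$ instability of Prandtl
layers. \emph{Ann. PDE} 5 (2019), Paper No. 18.

\bibitem{GNgreen} E. Grenier and T. T. Nguyen, Green function for linearized
Navier-Stokes around a boundary shear layer profile for long wavelengths.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 40 (2023), 1457--1485.

\bibitem{Ho} L. N. Howard, Note on a paper of John W. Miles. \emph{J. Fluid
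Mech.} 10 (1961), 509--512.

\bibitem{LYZ} C.-J. Liu, T. Yang and Z. Zhang, Analysis on
Tollmien-Schlichting wave in the Prandtl-Hartmann regime. arXiv:2110.04979.

\bibitem{Ly} A. M. Lyapunov, \emph{The general problem of the stability of
motion} (1892). English translation, Taylor \& Francis, 1992.

\bibitem{Mae} Y. Maekawa, On the inviscid limit problem of the vorticity
equations for viscous incompressible flows in the half-plane. \emph{Comm. Pure
Appl. Math.} 67 (2014), 1045--1128.

\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and special functions}.
Academic Press, 1974.

\bibitem{SC} M. Sammartino and R. E. Caflisch, Zero viscosity limit for
analytic solutions of the Navier-Stokes equation on a half-space, I and II.
\emph{Comm. Math. Phys.} 192 (1998), 433--461 and 463--491.

\bibitem{Sm} F. T. Smith, On the non-parallel flow stability of the Blasius
boundary layer. \emph{Proc. Roy. Soc. London A} 366 (1979), 91--109.

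\end{thebibliography}

\end{document}
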